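\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\HB}{\mathrm{H}}
\newcommand{\Un}{\mathbf{Un}}
\newcommand{\Sh}{\mathbf{S}}
\newcommand{\Wo}{\mathbf{W}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PEnd}{\mathrm{ParEnd}}
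\newcommand{\SPEnd}{\mathrm{SParEnd}}
\DeclareMathOperator{\Spec}{Spec}

\title{Equality of the wobbly and shaky loci for flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pe\'on-Nieto proved that, for generic weights, a stable parabolic bundle on a curve has a non-zero nilpotent Higgs field (it is wobbly) exactly when it lies in the image of the exceptional divisor of a resolution of the forgetful map from the Higgs moduli space (it is shaky). We prove that the wobbly locus is also the shaky locus of the moduli space of flat connections. The equality holds for parabolic $\lambda$-connections with arbitrary weights and arbitrary residue orbits. For principal bundles it holds for every Hitchin fibre in every fibre of the Hodge moduli space. It also extends to all Bia{\l}ynicki-Birula strata with a very stable point, and for $\SL_n$ it fails on all other strata over stable fixed points. The main tool is reduction modulo $p$.
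\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\geq 2$, with canonical bundle $K$, and let $\N$ be a moduli space of semistable bundles on $X$. A stable bundle is called wobbly if it carries a non-zero nilpotent Higgs field, and very stable otherwise. Forgetting the Higgs field gives a rational map $r$ from the moduli space of Higgs bundles to $\N$, defined outside the locus $\Un$ where the underlying bundle is unstable. The shaky locus is the image in $\N$ of the divisor lying over $\Un$ in a resolution of $r$.

Donagi and Pantev conjectured that these two loci agree \cite[\S 6.1]{DP1}. One inclusion goes back to \cite{La,BNR}. Explicit resolutions are known in rank two, on $\mathbb{P}^1$ with five marked points \cite{DP2} and in genus two \cite{DPS}. Pe\'on-Nieto proved the equality for parabolic Higgs bundles of any rank with generic weights \cite[Theorem 4.4]{PN}. Her theorem covers the full moduli space and its nilpotent and strongly parabolic loci. It leaves aside singular moduli spaces and the dependence on the Hitchin fibre \cite[Remark 4.5]{PN}.

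The Higgs moduli space is the special fibre of the family of moduli spaces of $\lambda$-connections. Every member of this family has a rational forgetful map to $\N$, hence a shaky locus. We show that this locus is always the wobbly locus. For $\lambda=1$ this characterises wobbliness by monodromy: a stable bundle $E$ of degree zero is wobbly if and only if there are flat bundles $(E_i,\nabla_i)$ with $E_i\to E$ whose monodromies converge to that of a connection on an unstable bundle.

The method of \cite{PN} does not apply to connections. It deduces shakiness from the fact that the Higgs fields on a fixed wobbly bundle form a non-closed subset of the moduli space \cite{PPN}. By contrast, the holomorphic connections on a fixed stable bundle form a closed subset \cite{Hu}. Moreover, over $\CC$ there is no algebraic Hitchin map for connections. We therefore let the bundle move, and reduce modulo $p$, where the $p$-curvature deforms the Hitchin map, as observed by Laszlo and Pauly \cite{LP}. A purity lemma then carries the shaky locus from the nilpotent cone to every other fibre.

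\subsection*{Structure of the paper and summary of results}
Section \ref{sec:prel} recalls the moduli spaces $\M(\lambda,\Or)$ of parabolic $\lambda$-connections whose graded residue lies in the closure of an adjoint orbit $\Or$. The pair $(\lambda,\Or)$ is admissible if it satisfies the residue theorem. A stable parabolic bundle is $\Or$-wobbly if it has a non-zero nilpotent Higgs field with graded residue in $\overline{\CC^\times\Or}$. When $\Or$ is central, this is strong wobbliness in the sense of \cite{PN}.

Section \ref{sec:criteria} contains the criteria for shakiness and the reduction modulo $p$. In Section \ref{sec:main} we deduce the main result.

\begin{theorem*}[Theorem \ref{thm:orbits}]
For arbitrary weights and every admissible $(\lambda,\Or)$, a stable parabolic bundle is shaky for $\M(\lambda,\Or)$ if and only if it is $\Or$-wobbly. If $\Or$ is central, these bundles form a divisor which does not depend on $(\lambda,\Or)$. Otherwise all stable bundles have both properties.

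When $\lambda=0$, the same holds for each Hitchin fibre which contains a pair with stable underlying bundle.
\end{theorem*}

The theorem of \cite{PN} corresponds to generic weights, $\lambda=0$, and $\Or$ zero or regular nilpotent (Remark \ref{rk:PN}).

Hausel and Hitchin defined wobbliness on every component $F$ of the stable $\CC^\times$-fixed locus \cite{HH}. The limit map to $F$ replaces $r$, so shakiness makes sense there too.

\begin{theorem*}[Theorem \ref{thm:strata}]
Consider parabolic bundles with central residues, or principal bundles for a semisimple group. If $F$ contains a very stable point, its wobbly locus is a divisor, and it equals the shaky locus of the moduli space of $\lambda$-connections for every $\lambda$.

For flat $\SL_n$-connections the shaky locus is a divisor in every $F$. Hence it equals the wobbly locus if and only if $F$ contains a very stable point.
\end{theorem*}

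Here and below, a divisor is a closed subset of pure codimension one, possibly empty. That wobbly $G$-bundles form a divisor was claimed by Drinfeld and is known: see \cite{PalP} for rank two and \cite{FK} in general.

Finally, Section \ref{sec:classical} treats bundles without parabolic structure. Nonabelian Hodge theory carries each Hitchin fibre to a compact subset of the moduli space of $\mu$-connections.

\begin{theorem*}[Theorem \ref{thm:twistor}]
Let $G$ be semisimple. For every $\mu\in\CC$ and every Hitchin fibre, the stable $G$-bundles which are shaky for this compact set are exactly the wobbly ones.
\end{theorem*}

\section{Parabolic $\lambda$-connections}\label{sec:prel}

All moduli spaces and their subsets carry the reduced structure. A function $f$ has weight $j$ if $f(s\cdot x)=s^jf(x)$.

\subsection{Parabolic bundles and $\lambda$-connections}
Fix a reduced divisor $D\subset X$, possibly empty, a rank $n\geq2$, a degree $d$, a flag type $\Pp=\{P_x\}_{x\in D}$ and rational weights $\alpha$. The weights need not be generic. Let $\N$ be the moduli space of semistable parabolic bundles with these invariants. It is irreducible, and its stable locus $\N^s$ is dense. We put $m=\dim\N$. Let $L$ be the product of the Levi quotients of the $P_x$, with Lie algebra $\mathfrak{l}$.

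A $\lambda$-connection on a parabolic bundle $\Ee$, with underlying bundle $E$, is a $\CC$-linear map $\nabla:E\to E\otimes K(D)$ such that
\[
\nabla(fe)=f\nabla e+\lambda\, e\otimes df
\]
and whose residues preserve the flags. The action of the residues on the graded pieces is the graded residue, an element of $\mathfrak{l}$ defined up to conjugation. If it lies in the closure of the orbit $\Or\subset\mathfrak{l}$, then
\begin{equation}\label{eq:fuchs}
\lambda d+\operatorname{tr}\Or=0,
\end{equation}
where the trace is summed over $D$. We call $(\lambda,\Or)$ admissible if \eqref{eq:fuchs} holds, and $\Or$ central if it is a single point $\xi$. Let $\M(\lambda,\Or)$ be the moduli space of semistable $\lambda$-connections with graded residue in $\overline{\Or}$ \cite{Alf}. Thus $\M(0,0)$ parametrises strongly parabolic Higgs bundles.

An extension of parabolic bundles of equal slope is semistable if and only if both terms are. So semistability of $\Ee$ depends only on the S-equivalence class of $(\Ee,\nabla)$. It fails on a closed subset $\Un$, and forgetting $\nabla$ defines a morphism $r:\M(\lambda,\Or)\setminus\Un\to\N$.

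\begin{definition}\label{def:bundles}
Let $\Wo_{\Or}\subset\N^s$ be the set of stable bundles with a non-zero nilpotent parabolic Higgs field whose graded residue lies in $\overline{\CC^\times\Or}$.

Let $Z\subset\M(\lambda,\Or)$ be closed in the analytic topology. A stable bundle $\Ee$ is shaky for $Z$ if there is a sequence $x_i\in Z\setminus\Un$ converging to a point of $\Un$, with $r(x_i)\to\Ee$. These bundles form a set $\Sh^s(Z)\subset\N^s$.
\end{definition}

For central $\Or$, the only nilpotent element of $\overline{\CC^\times\Or}$ is $0$, so $\Wo_\Or$ is the strongly wobbly locus $\Wo_{st}$.

\begin{remark}
Let $Z$ be algebraic, and let $\pi:\widehat Z\to Z$ be a resolution of $r|_Z$. By this we mean that $\pi$ is proper with image $\overline{Z\setminus\Un}$, that $\pi^{-1}(\Un)$ is nowhere dense, and that $r\circ\pi$ extends to a morphism $\hat r$. The image of $(\pi,\hat r)$ is the closure of the graph of $r|_Z$, in either topology. Hence $\Sh^s(Z)=\hat r(\pi^{-1}(\Un))\cap\N^s$, as in \cite[Definition 4.3]{PN}.
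\end{remark}

\subsection{The Hodge moduli space and the Hitchin map}\label{sec:hodge}
We work in one of two settings.
\begin{enumerate}
\item[(P)] Fix an admissible pair $(\lambda,\xi)$ with $\xi$ central. Let $\MM$ be the moduli space of semistable triples $(t,\Ee,\nabla)$, where $t\in\CC$ and $\nabla$ is a $t\lambda$-connection with graded residue $t\xi$.
\item[(G)] Take $D=\emptyset$ and $\xi=0$. Fix $\lambda\in\CC$, a connected semisimple group $G\subset\SL_n$ and a topological type. Let $\MM$ be the moduli space of semistable triples $(t,E,\nabla)$, where $\nabla$ is a $t\lambda$-connection on a $G$-bundle $E$. The symbols $\N$, $m$, $\Un$, $\Sh^s$ now refer to $G$-bundles, and $\Wo_{st}$ is the set of stable wobbly $G$-bundles.
\end{enumerate}
The group $\CC^\times$ acts on $\MM$ by scaling $(t,\nabla)$. Write $\M_\mu=\{t=\mu\}$. Then $\M_0$ is the moduli space of (strongly parabolic) Higgs bundles, and in setting (P) we have $\M_1=\M(\lambda,\xi)$. We use three known facts.
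\begin{enumerate}
\item[(F1)] The space $\MM$ is quasi-projective. It is the good quotient, by a connected reductive group $\Gamma$, of a scheme $Q$ of finite type parametrising rigidified triples. The scheme $Q$ carries a $\Gamma$-equivariant universal family and the scaling action. See \cite{Alf} for (P), and \cite{Si2}, \cite[\S 8]{Si3} for (G).
\item[(F2)] The Hitchin map $h$ is proper on $\M_0$, and maps it to a positively graded vector space $\HB$ of dimension $m$. See \cite{Yo}, \cite[Theorem 36]{BK}, \cite{SWW} for (P), and \cite{Fa,Si1} for (G). In particular the nilpotent cone $\Nil=h^{-1}(0)\subset\M_0$ is complete.
\item[(F3)] $\Wo_{st}\neq\N^s$. See \cite{La}, \cite[Theorem 6.14]{SWW}, \cite[Lemma 3.5]{PN} for (P). For (G) it follows from the fact that the nilpotent cone of the moduli stack is Lagrangian \cite{Fa,Gi}.
\end{enumerate}

\subsection{$\CC^\times$-action and strata}\label{sec:strata}
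We need the next definition in all characteristics. So let $k$ be an algebraically closed field, and let $\MM$ be a reduced quasi-projective $k$-scheme with a $\Gm$-action. Suppose given a function $t$ of weight one, a complete invariant subset $\Nil\subset\M_0$, and an integer $m$.

\begin{definition}\label{def:stratum}
A stratum is an irreducible, invariant, locally closed subset $V\subset\MM$, not contained in $\M_0$, which has the form
\[
r:V=\Spec_F\mathcal{A}\longrightarrow F,\qquad \mathcal{A}=\bigoplus_{j\geq0}\mathcal{A}_j,\quad\mathcal{A}_0=\Oo_F,
\]
with $\mathcal{A}_j$ of weight $j$, and satisfies $\dim V=\dim F+m+1$.

We identify $F$ with the fixed locus of $V$, so that $r(x)=\lim_{s\to0}s\cdot x$. The wobbly locus of $V$ is
\[
\Wo=r\big((V\cap\Nil)\setminus F\big).
\]
For closed $Z\subset\MM$, the shaky locus $\Sh(Z)$ is the set of $f\in F$ such that the closure in $Z\times F$ of the graph of $r|_{Z\cap V}$ contains a point $(x,f)$ with $x\notin V$.
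\end{definition}

These sets are constructible, and $\Sh(Z)$ increases with $Z$.

\begin{lemma}\label{lm:strata}
In settings (P) and (G), the following are strata.
\begin{enumerate}
\item The closure $V$ in $\MM\setminus\Un$ of the set of triples with stable underlying bundle, with $F=\N$. We call it the principal stratum. It satisfies $\Wo\cap\N^s=\Wo_{st}$ and $\Sh(Z)\cap\N^s=\Sh^s(Z)$.
\item The set $V=\{x\in\MM:\lim_{s\to0}s\cdot x\in F\}$, where $F$ is a connected component of the fixed locus in the space $\M_0^s$ of stable Higgs bundles with only central automorphisms. Here $V\cap\M_0$ is irreducible of dimension $\dim F+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stack of triples with semistable underlying bundle is affine over the stack of semistable bundles, and is contracted onto the zero section by scaling. Both properties pass to good moduli spaces \cite[Lemma 4.14]{Alp}, and then to the closed invariant subset $V\supset\N$.

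Let $\Ee$ be stable. In setting (P), the obstruction to a $\lambda$-connection with graded residue $\xi$ lies in
\[
H^1(\SPEnd(\Ee)\otimes K(D))=H^0(\PEnd(\Ee))^*=\CC,
\]
and it vanishes by \eqref{eq:fuchs}. In setting (G) the obstruction space is zero. So the pairs $(t,\nabla)$ form a vector bundle of rank $m+1$ over the stack of stable bundles. This gives the irreducibility and the dimension of $V$, and shows $V\not\subset\M_0$. The fibre $r^{-1}(\Ee)$ is the quotient of this vector space by a finite linear group, whence the description of $\Wo\cap\N^s$. That of $\Sh(Z)\cap\N^s$ holds because $V$ is closed in $\MM\setminus\Un$ and contains all triples with stable bundle.

(2) The map $t$ is smooth along $\M_0^s$, of relative dimension $2m$. Indeed, in setting (P) the trace identifies the obstructions with those of the determinant, which vanish by \eqref{eq:fuchs}; in setting (G) there are none. The symplectic form of $\M_0^s$ has weight one, so at $f\in F$ it pairs the weights $j$ and $1-j$ of $T_f\M_0$. The positive parts of $T_f\M_0$ and $T_f\MM$ therefore have dimensions $m$ and $m+1$. By \cite{BB}, applied to the smooth loci, $V\cap\M_0$ and $V$ are locally closed and are bundles of affine spaces over $F$, with fibres of these dimensions.
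\end{proof}

In case (2), $\Wo$ is the set of wobbly Higgs bundles in $F$ in the sense of \cite{HH}.

\section{Criteria for shakiness}\label{sec:criteria}

Until Section \ref{sec:modp} we work over any algebraically closed field $k$, in the situation of Section \ref{sec:strata}.

\subsection{Shakiness and finiteness}
The non-finite locus of a morphism to $F$ is the complement of the largest open subset of $F$ over which it is finite.

\begin{lemma}\label{lm:finite}
Let $V$ be a stratum with closure $Y\subset\MM$. Let $Z\subset\MM$ be closed, $\psi:Z\to T$ a morphism to a variety, and $U\subset F$ open.
\begin{enumerate}
\item If $(r,\psi):Z\cap V\to F\times T$ is finite over $U\times T$, then $\Sh(Z)\cap U=\emptyset$. The converse holds if $\psi$ is proper on $Z\cap Y$.
\item If $Z\cap Y$ is complete, then $\Sh(Z)$ is the non-finite locus of $Z\cap V\to F$.
\end{enumerate}
\end{lemma}

\begin{proof}
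The condition $\Sh(Z)\cap U=\emptyset$ says that the graph embedding
\[
Z\cap r^{-1}(U)\longrightarrow U\times(Z\cap Y)
\]
is closed, that is, proper. Its composite with the separated map $\mathrm{id}\times\psi$ is $(r,\psi)$. This composite is affine, so it is proper if and only if it is finite. This proves (1). In case (2), $\Sh(Z)$ is the image of a closed set under a proper projection, so it is closed. Now apply (1) with $T$ a point.
\end{proof}

The next lemma compares different fibres. Its first step is the familiar purity of the non-properness set of an affine map (cf.\ \cite{Je}).

\begin{lemma}\label{lm:purity}
Let $V,F,B$ be any irreducible varieties and $\rho:V\to F\times B$ an affine morphism. Suppose that $\rho$ is finite and surjective over $U\times B$, for some dense open $U\subset F$. Then there is a divisor $J\subset F$ such that:
\begin{enumerate}
\item $\rho$ is finite over $(F\setminus J)\times B$;
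\item for every $b\in B$, the non-finite locus of $V_b:=\rho^{-1}(F\times\{b\})\to F$ is $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $V,F,B$ are normal. Let $\nu:V'\to F\times B$ be the normalisation in the function field of $V$. Then $\nu$ is finite and $\rho=\nu\circ j$, where $j:V\to V'$ is affine, and is an isomorphism over $U\times B$.

Over an affine open $\Spec C\subset V'$, the map $j$ is given by an inclusion $C\subset C[u_1,\dots,u_l]$, with the $u_i$ in the fraction field of $C$. So $j$ is an isomorphism exactly over the open set where all $u_i$ are regular. Since $V'$ is normal, the complement $\Delta$ of this open set is a divisor. Then $\nu(\Delta)$ is a divisor contained in $(F\setminus U)\times B$. Hence $\nu(\Delta)=J\times B$ for a divisor $J\subset F$, and (1) holds.

Let $f\in J$ and $b\in B$, and choose $\delta\in\Delta$ over $(f,b)$. Suppose that $V_b\to F$ is finite near $f$. After shrinking $F$, it is finite, and then so is $j|_{V_b}$. As $F\times B$ is normal, going-down gives an irreducible closed set $T\ni\delta$ with $\nu(T)=F\times\{b\}$. The closed set $j(V_b)$ contains the part of $T$ over $U$, so it contains $\delta$. Thus $j^{-1}(\delta)\subset V_b$ is finite and non-empty. By Zariski's main theorem, $j$ is an open immersion near a point of $j^{-1}(\delta)$. The $u_i$ are then regular at $\delta$, a contradiction. This proves (2).

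In general, $\rho$ lifts to a map of normalisations $\widetilde V\to\widetilde F\times\widetilde B$ satisfying the same hypotheses. Let $J\subset F$ be the image of the resulting divisor $\widetilde J$. Finiteness can be tested after composing with a finite surjection, on the source or on the target. Apply this to $\widetilde V\to V$ for (1), and to $\coprod_{\tilde b\mapsto b}\widetilde V_{\tilde b}\to V_b$ for (2).
\end{proof}

\subsection{Extended Hitchin maps}

\begin{definition}
An extended Hitchin map is an equivariant morphism $\chi:\MM\to A$ to a vector space with positive weights, having $t$ as one coordinate, such that $\chi^{-1}(0)=\Nil$ and $\dim\chi(\M_0)\leq m$.
\end{definition}

\begin{proposition}\label{prop:key}
Let $\chi$ be an extended Hitchin map, $V$ a stratum with closure $Y$, and $B=\chi(Y)$.
\begin{enumerate}
\item The map $\chi|_Y$ is proper, and $\dim B\leq m+1$.
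\item The set $\Wo$ is closed, and $\Sh(\Nil)=\Sh(\MM)=\Wo$.
\item If $\Wo\neq F$, then $\Wo$ is a divisor, $B=\chi(V)$ has dimension $m+1$, and $\Sh(\chi^{-1}(b))=\Wo$ for all $b\in B$. Moreover $\Sh(\M_1)=\Wo$.
\item If $\Sh(\M_1)$ is not dense in $F$, then it is a divisor.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) To prove properness we may replace $Y$ by its normalisation, which embeds equivariantly in a projective space $\mathbb{P}$ \cite{Su}. Let $\overline Y\subset\mathbb{P}\times A$ be the closure of the graph of $\chi$, and $\overline\chi:\overline Y\to A$ the projection, which is proper. The ring $C=H^0(\overline Y,\Oo)$ is a graded domain, finite over $k[A]$. Hence $C_j=0$ for $j<0$ and $C_0=k$, so only one point of $\Spec C$ lies over $0\in A$. By Stein factorisation, $\overline\chi^{-1}(0)$ is connected.

The subset $Y\cap\overline\chi^{-1}(0)$ of this fibre is open and complete. It is non-empty because $\chi(F)=0$. So it is the whole fibre. Thus $\overline\chi(\overline Y\setminus Y)$ is closed, invariant and misses $0$. As the weights of $A$ are positive, it is empty, and $\chi|_Y$ is proper.

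It follows that $B$ is closed and irreducible. Its section $B\cap\{t=0\}$ is non-empty and of dimension at most $m$, so $\dim B\leq m+1$.

(2) Let $I\subset\mathcal{A}$ be the ideal generated by the coordinates of $\chi$. Then $\Wo$ is the image of $\operatorname{Proj}_F(\mathcal{A}/I)$, so it is closed. Over $F\setminus\Wo$, the algebra $\mathcal{A}/I$ is a finite $\Oo_F$-module. By the graded Nakayama lemma,
\[
\rho=(r,\chi):V\longrightarrow F\times B
\]
is finite over $(F\setminus\Wo)\times B$. Lemma \ref{lm:finite}(1) gives $\Sh(\MM)\subset\Wo$. Over a point of $\Wo$, the fibre of $V\cap\Nil\to F$ contains a non-trivial orbit. So $\Wo\subset\Sh(\Nil)$ by Lemma \ref{lm:finite}(2).

(3) The map $\rho$ is finite over $(F\setminus\Wo)\times B$, and $\dim V=\dim F+m+1$. By (1), $\dim B=m+1$ and $\rho$ is surjective over this open set. In particular $B=\chi(V)$. Let $J$ be the divisor of Lemma \ref{lm:purity}. By (1) and Lemma \ref{lm:finite}(2), $\Sh(\chi^{-1}(b))=J$ for all $b\in B$. Taking $b=0$ gives $J=\Wo$. Since $V\not\subset\M_0$, there is $b\in B$ with $t(b)=1$, and then
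\[
\Wo=\Sh(\chi^{-1}(b))\subset\Sh(\M_1)\subset\Wo.
\]

(4) Put $V_1=V\cap\M_1$ and $B_1=B\cap\{t=1\}$. Since $V\setminus\M_0\cong V_1\times\Gm$, the variety $V_1$ is irreducible of dimension $\dim F+m$. Likewise $B_1$ is irreducible of dimension at most $m$. Let $U\subset F$ be a dense open set missing $\Sh(\M_1)$. By (1) and Lemma \ref{lm:finite}(1), the map $V_1\to F\times B_1$ is finite over $U\times B_1$, and it is surjective there for dimension reasons. Let $J$ be the divisor given by Lemma \ref{lm:purity} for this map. For $b\in B_1$, Lemma \ref{lm:finite} yields $\Sh(\M_1)\subset J=\Sh(\chi^{-1}(b))\subset\Sh(\M_1)$.
\end{proof}

The finiteness used in (2) is a version in families of the criteria of \cite{PPN,Ze}.

\subsection{Reduction modulo $p$}\label{sec:modp}
We return to settings (P) and (G), and fix a stratum $V$. If $\lambda=0$, the Hitchin map is defined on all of $\MM$, and $(t,h)$ is an extended Hitchin map by (F2). For general $\lambda$ we construct one in positive characteristic.

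Choose a finitely generated subring $R\subset\CC$ over which $X$, the data in (F1) and (F2), and $r:V\to F$ are defined. A reduction is a base change along a homomorphism $R\to k=\overline{\mathbb{F}}_p$, for some prime $p$. We use the standard facts of \cite[\S\S 8--9]{EGA}. After enlarging $R$, reducedness, irreducibility, dimension, completeness and surjectivity pass to all reductions, and closures and images of finitely many given constructible sets commute with reduction.

In particular, we may assume that each $V_k$ is a stratum with wobbly locus $\Wo_k$, and that
\[
\Sh(Z_k)=\Sh(Z)_k\qquad\text{for } Z=\Nil,\ \M_1,\ \MM.
\]
Conversely, an inclusion of constructible sets which holds in all reductions holds over $\CC$. Indeed, a non-empty constructible subset of a scheme of finite type over $\mathbb{Z}$ has a point with finite residue field. It follows, by considering the closure and its components, that a constructible subset of $F$ is a divisor if all its reductions are.

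\begin{lemma}\label{lm:pcurv}
After enlarging $R$, every reduction $\MM_k$ has an extended Hitchin map.
\end{lemma}

\begin{proof}
In setting (G) we use the vector bundles associated with $G\subset\SL_n$. Choose an affine open set $X'\subset X\setminus D$ with an \'etale coordinate $z$, and put $\partial=d/dz$. Choose distinct points $x_1,\dots,x_l\in X'$ with $l>n\deg K(D)$. For a Higgs field $\varphi$, let $c_{ij}$ be the $j$-th coefficient of the characteristic polynomial of $\varphi(\partial)$ at $x_i$, for $1\leq j\leq n$. The functions $c_{ij}$ on $\M_0$ factor through $h$, and their common zero set is $\Nil$. We may assume that these choices are defined over $R$ and keep these properties in every reduction.

Over $k$ we have $\partial^p=0$, since $\partial^p$ is a derivation killing $z$. For the universal family on $X'_k\times Q_k$, the Leibniz rule gives
\[
\nabla_\partial^{\,p}(fe)=f\,\nabla_\partial^{\,p}e+(t\lambda)^p\,\partial^p(f)\,e=f\,\nabla_\partial^{\,p}e .
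\]
So $\nabla_\partial^{\,p}$ is a linear endomorphism. Let $a_{ij}$ be the $j$-th coefficient of its characteristic polynomial at $x_i$. This is a $\Gamma$-invariant function on $Q_k$ of weight $pj$, equal to $c_{ij}^p$ where $t=0$. It is defined over $R/\mathfrak{m}$, where $\mathfrak{m}=\ker(R\to k)$.

To descend it, we use geometric reductivity over a base \cite{Se,FvdK}. It says that if a split reductive group $\Gamma$ acts on a finitely generated $R$-algebra $C$, then $C^\Gamma$ is finitely generated, and every element of $(C/\mathfrak{m}C)^\Gamma$ has a power which lifts to $C^\Gamma$. Invariants commute with the flat base change $R\to\CC$. So, after an enlargement of $R$ independent of $k$, the model of $Q\to\MM$ is covered by finitely many charts $\Spec C\to\Spec C^\Gamma$.

For a suitable $e\geq1$, each $a_{ij}^e$ therefore descends to every chart of $\MM_k$. The descended functions agree on overlaps and have weight $pje$, because $Q_k\to\MM_k$ is surjective and $\MM_k$ is reduced. Put $\chi=(t,(a_{ij}^e)_{i,j})$. On $\M_{0,k}$ it equals $(0,(c_{ij}^{pe})_{i,j})$. Hence $\chi^{-1}(0)=\Nil_k$, and $\dim\chi(\M_{0,k})\leq\dim\HB=m$.
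\end{proof}

\begin{remark}
The $a_{ij}$ are values of the Hodge--Hitchin morphism of \cite{LP}. Its properness without parabolic structure is studied in \cite{dCZ,HZ}. Its finiteness on the connections on a very stable bundle of rank two appears in \cite{PhP}.
\end{remark}

\section{Wobbly bundles are shaky. Arbitrary weights and residues}\label{sec:main}

\subsection{Central residues}

\begin{theorem}\label{thm:strata}
In setting (P) or (G), let $V\to F$ be one of the strata of Lemma \ref{lm:strata}.
\begin{enumerate}
\item We have $\Sh(Z)\subset\Wo$ for every closed $Z\subset\MM$, and $\Sh(\M_0)=\Wo$.
\item Suppose $\Wo\neq F$, as is the case for the principal stratum. Then $\Wo$ is a divisor and
\[
\Sh(\M_1)=\Wo .
\]
If $\lambda=0$, then $\Sh(Z)=\Wo$ for every Hitchin fibre $Z\subset\M_1$ meeting $V$. If also $\xi=0$, every Hitchin fibre meets $V$.
\item Suppose $\Wo=F$. Then $\Sh(Z)\neq\Wo$ for a general Hitchin fibre $Z\subset\M_0$. In setting (G) with $G=\SL_n$ and $\lambda=1$, the set $\Sh(\M_1)$ is a divisor, so it also differs from $\Wo$.
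\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:pcurv}, Proposition \ref{prop:key} applies to every reduction.

(1) The equalities $\Sh(\Nil)=\Sh(\MM)=\Wo$ hold in all reductions, hence over $\CC$. The claims follow because $\Sh(Z)$ increases with $Z$. Also $\Wo=\Sh(\Nil)$ is closed, by Lemma \ref{lm:finite}(2).

(2) For the principal stratum, $\Wo\neq F$ by (F3). In general, if $\Wo\neq F$ we may assume $\Wo_k\neq F_k$ for all reductions. By Proposition \ref{prop:key}(3), $\Wo_k$ is a divisor and equals $\Sh(\M_1)_k$. The same then holds over $\CC$. When $\lambda=0$, apply Proposition \ref{prop:key}(3) over $\CC$ to $\chi=(t,h)$. If moreover $\xi=0$, then $B=\chi(V)$ is a closed subset of $\CC\times\HB$ of dimension $m+1$, so it is all of $\CC\times\HB$.

(3) Here $V$ is as in Lemma \ref{lm:strata}(2), so $V\cap\M_0$ is irreducible of dimension $\dim F+m$. For general $b\in\HB$, the set $V\cap h^{-1}(b)$ has dimension at most $\dim F$. The boundary of the graph of $r$ on it has smaller dimension, so it cannot map onto $F$.

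For the last claim we use Simpson's closedness conjecture, proved by Hu \cite[Theorem 1.1]{Hu}: the flat connections with a given stable $\CC^\times$-limit form a closed subset of the de Rham moduli space. So the graph of $r|_{V\cap\M_1}$ has closed fibres over $F$. Over a dense open subset of $F$, taking the closure commutes with passing to fibres. Hence $\Sh(\M_1)$ is not dense, and we may assume the same of its reductions. By Proposition \ref{prop:key}(4) these are divisors, and so is $\Sh(\M_1)$.
\end{proof}

\begin{remark}
For the principal stratum, the theorem holds on all of $\N$, including the strictly semistable points. At such points wobbliness must be read as in Definition \ref{def:stratum}, which disregards nilpotent pairs S-equivalent to a pair with zero Higgs field.
\end{remark}

\begin{remark}
Components with $\Wo=F$ exist, as Hausel and Hitchin found \cite{HH}; see also \cite{PN2}. Here is an instance for $\SL_3$ and $g\geq3$. Let $F$ be a component of stable fixed points $(E_1\oplus E_2,\ \varphi:E_1\to E_2\otimes K)$, with $E_i$ of rank $i$ and $\deg E_1=g-2$. Such points are obtained by taking for $E_2$ a general extension of $E_1^{-2}K$ by $E_1K^{-1}$. At every point of $F$,
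\[
h^0(E_2^*E_1K)\geq5g-8>3g-3=h^0(K^2),
\]
so some non-zero $\psi:E_2\to E_1\otimes K$ satisfies $\psi\varphi=0$. The field $\varphi+\psi$ is nilpotent and flows to $\varphi$. It is not isomorphic to $\varphi$, since its square is non-zero. Thus $\Wo=F$, and the hypothesis in Theorem \ref{thm:strata}(2) cannot be dropped. We do not have an explicit description of the divisor $\Sh(\M_1)$ on such components.
\end{remark}

\subsection{Arbitrary residues}

\begin{theorem}\label{thm:orbits}
Let the weights be arbitrary and let $(\lambda,\Or)$ be admissible. Let $Z$ be either $\M(\lambda,\Or)$ or, when $\lambda=0$, a Hitchin fibre in $\M(0,\Or)$ containing a pair with stable underlying bundle. Then
\[
\Sh^s(Z)=\Wo_\Or .
\]
This set is the divisor $\Wo_{st}\subset\N^s$ if $\Or$ is central, and is $\N^s$ otherwise.
\end{theorem}

\begin{proof}
The central case is Theorem \ref{thm:strata}(2) for the principal stratum. Assume that $\Or$ is not central, and let $\Ee$ be any stable bundle. We show that $\Ee$ belongs to both sides.

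As $L$ is a product of general linear groups,
\begin{equation}\label{eq:induced}
\overline\Or=\operatorname{Ad}(L)(\xi'+\mathfrak{u}),
\end{equation}
where $\mathfrak{u}$ is the nilradical of a parabolic subalgebra $\mathfrak{q}\subset\mathfrak{l}$ and $\xi'$ is central in a Levi factor of $\mathfrak{q}$ (see \cite[\S 2]{CB}). Here $\mathfrak{u}\neq0$, since $\Or$ is not a point. The subalgebra $\mathfrak{q}$ defines a refinement $\Pp'$ of $\Pp$. Give it weights so close to $\alpha$ that refinements of stable objects are stable, and semistable objects of type $\Pp'$ remain semistable when the refinement is forgotten. We mark data of type $\Pp'$ with a prime. The pair $(\lambda,\xi')$ is admissible, and there is a forgetful morphism
\[
\pi:\M'(\lambda,\xi')\longrightarrow\M(\lambda,\Or).
\]

We claim that $\Ee$ has a strongly wobbly refinement. Its refinements $\Ee'$ form a flag variety $\Fl$ of positive dimension. The spaces $H^0(\SPEnd(\Ee')\otimes K(D))$ form a vector bundle $\mathcal{T}$ of rank $m'$ on $\Fl$. The quotient $\SPEnd(\Ee')/\SPEnd(\Ee)$ is the cotangent space of $\Fl$ at $\Ee'$. After twisting by $K(D)$, both sheaves have one-dimensional $H^1$, by stability. Hence there is an exact sequence
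\[
0\longrightarrow\Oo_{\Fl}^{\oplus m}\longrightarrow\mathcal{T}\longrightarrow T^*\Fl\longrightarrow0 .
\]
By (F2), the Hitchin map on $\mathcal{T}$ consists of $m'$ fibrewise homogeneous forms, of positive degrees $d_1,\dots,d_{m'}$. Their resultant is a section of $(\det\mathcal{T}^*)^{\otimes d_1\cdots d_{m'}}$. This line bundle is a positive power of the anticanonical bundle of $\Fl$, so the section vanishes at some $\Ee'$. There the forms have a common non-trivial zero, which proves the claim.

A non-zero nilpotent strongly parabolic Higgs field on $\Ee'$ is a Higgs field on $\Ee$ with graded residue in $\mathfrak{u}$. By \eqref{eq:induced}, $s\xi'+\mathfrak{u}\subset s\overline\Or$ for $s\neq0$, so $\mathfrak{u}\subset\overline{\CC^\times\Or}$. Thus $\Ee\in\Wo_\Or$.

By \eqref{eq:induced}, a point of $Z$ with stable bundle lifts under $\pi$ to a point with stable bundle. So the central case applies to $Z'=\pi^{-1}(Z)$. It gives a sequence $x_i'\in Z'\setminus\Un'$ converging to some $x'\in\Un'$, with $r(x'_i)\to\Ee'$. For large $i$, the point $\pi(x_i')$ has stable underlying bundle, and $r(\pi(x'_i))\to\Ee$. If $\pi(x')\notin\Un$, then $r(\pi(x'))=\Ee$ by continuity. The bundle underlying $x'$ would then refine $\Ee$ and so be stable, a contradiction. Hence $\pi(x')\in\Un$ and $\Ee\in\Sh^s(Z)$.
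\end{proof}

\begin{remark}\label{rk:PN}
Take $\lambda=0$. In the notation of \cite[Theorem 4.4]{PN}, the zero orbit gives $\Sh_{st}=\Wo_{st}$ and the regular nilpotent orbit gives $\Sh_{nilp}=\Wo$, now for all weights. For the shaky locus $\Sh$ of the full parabolic Higgs moduli space, $\Sh_{nilp}\subset\Sh$ is clear, and $\Sh\subset\Wo$ follows from the Nakayama argument in Proposition \ref{prop:key}(2). So $\Sh=\Wo$ for all weights too.
\end{remark}

\section{Non-parabolic bundles and nonabelian Hodge theory}\label{sec:classical}

We work in setting (G) with $\lambda=1$, so that $\M_\mu$ is the moduli space of $\mu$-connections. The preferred sections defined by harmonic metrics give a homeomorphism $\M_0\times\CC\cong\MM$ over $\CC$ which is the identity on $\M_0$; see \cite[\S 4]{Si2} and \cite[\S 8]{Si3}. Composing the projection to $\M_0$ with $h$ gives a continuous extension $\hat h:\MM\to\HB$ of $h$, such that $(t,\hat h)$ is proper. The compact set
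\[
Z_{\mu,b}=\{x\in\M_\mu:\hat h(x)=b\}
\]
is the Hitchin fibre over $b$, viewed inside $\M_\mu$. Since $\hat h$ is not algebraic, we replace Lemma \ref{lm:purity} by a degree argument.

\begin{lemma}\label{lm:limit}
Let $c_i$ lie in a compact subset of $\MM$, and let $s_i\in\CC^\times$ tend to $0$. If $s_i\cdot c_i\to y$, then $y\in\Nil$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\mathbb{A}^1\times\MM\times\MM$ be the Zariski closure of $\{(s,c,s\cdot c):s\neq0\}$. We may assume that this closure commutes with reduction. With $\chi$ as in Lemma \ref{lm:pcurv}, every $(s,c,y)\in\Sigma_k$ satisfies $\chi(y)=s\cdot\chi(c)$. So $s=0$ implies $y\in\Nil_k$. The same implication therefore holds on $\Sigma$. Now pass to a convergent subsequence of the $c_i$.
\end{proof}

\begin{theorem}\label{thm:twistor}
For all $\mu\in\CC$ and $b\in\HB$, we have $\Sh^s(Z_{\mu,b})=\Wo_{st}$.
\end{theorem}

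\begin{proof}
Theorem \ref{thm:strata}(1) gives $\Sh^s(Z_{\mu,b})\subset\Wo_{st}$. Conversely, let $\varphi\neq0$ be a nilpotent Higgs field on a stable bundle $E$.

Let $(E_u)_{u\in U}$ be a Kuranishi family with $E_0=E$. After shrinking $U$, it carries a holomorphic family of connections $\nabla_u$. The Higgs fields on the $E_u$ form the $2m$-dimensional manifold $T^*U$, in which the nilpotent ones have dimension $m$ \cite{Fa,Gi}. Choose a closed complex $m$-ball $\mathbb{B}\subset T^*U$, centred at $(0,\varphi)$, on which $h$ vanishes only at the centre. The holomorphic map $h:\mathbb{B}\to\HB\cong\CC^m$ then has positive degree over $0$.

For $0\leq s\leq1$ define
\[
j_s:\mathbb{B}\longrightarrow\M_{s\mu},\qquad j_s(u,\psi)=(E_u,\ s\mu\nabla_u+\psi).
\]
For $s>0$, the following three families form a homotopy from $h$ to $\hat h(s^{-1}\cdot j_s)-b$:
\begin{align*}
&\hat h\circ j_{s'}&&(0\leq s'\leq s),\\
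&\hat h(\sigma^{-1}\cdot j_s)&&(1\geq\sigma\geq s),\\
&\hat h(s^{-1}\cdot j_s)-\tau b&&(0\leq\tau\leq1).
\end{align*}

We claim that for small $s$ none of these maps vanishes on $\partial\mathbb{B}$. Otherwise there are $s_i\to0$, $z_i\in\partial\mathbb{B}$ and $\sigma_i\in(0,1]$ with $j_{s_i}(z_i)=\sigma_i\cdot c_i$. Here $c_i$ lies in the compact set $\{|t|\leq|\mu|,\ \hat h\in[0,1]\,b\}$, and $\hat h(c_i)=0$ unless $\sigma_i=s_i$. We may assume $z_i\to z$ and $\sigma_i\to\sigma$. If $\sigma=0$, then $j_0(z)\in\Nil$ by Lemma \ref{lm:limit}. If $\sigma>0$, then $c_i\to\sigma^{-1}\cdot j_0(z)\in\M_0$ and $\hat h(c_i)=0$ for large $i$, so again $j_0(z)\in\Nil$. This contradicts $z\in\partial\mathbb{B}$.

By homotopy invariance of the degree, for each small $s>0$ there is $z_s\in\mathbb{B}$ with
\[
x_s:=s^{-1}\cdot j_s(z_s)\in Z_{\mu,b}.
\]
Along some sequence $s\to0$ we have $z_s\to z\in\mathbb{B}$ and $x_s\to x\in Z_{\mu,b}$. Then $s\cdot x_s\to j_0(z)$, so $z$ is the centre of $\mathbb{B}$ by Lemma \ref{lm:limit}. Hence $r(x_s)\to E$ and $s\cdot x_s\to(E,\varphi)$.

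Suppose $x\notin\Un$. Then $x$ lies in the principal stratum $V$. The action extends to a morphism $\mathbb{A}^1\times V\to V$, so $s\cdot x_s\to r(x)\in\N$. This is impossible, because $E$ is stable and $\varphi\neq0$. Therefore $x\in\Un$, and $E\in\Sh^s(Z_{\mu,b})$.
\end{proof}

\begin{thebibliography}{FvdK}

\bibitem[Alf]{Alf} D. Alfaya, \emph{Moduli space of parabolic $\Lambda$-modules over a curve}, arXiv:1710.02080.

\bibitem[Alp]{Alp} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[BK]{BK} D. Baraglia, M. Kamgarpour, \emph{On the image of the parabolic Hitchin map}, Q. J. Math. 69 (2018).

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

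\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES 100 (2004).

\bibitem[dCZ]{dCZ} M. A. de Cataldo, S. Zhang, \emph{Projective completion of moduli of $t$-connections on curves in positive and mixed characteristic}, arXiv:2104.12209.

\bibitem[DP1]{DP1} R. Donagi, T. Pantev, \emph{Geometric Langlands and non-abelian Hodge theory}, Surv. Differ. Geom. 13 (2009).

\bibitem[DP2]{DP2} R. Donagi, T. Pantev, \emph{Parabolic Hecke eigensheaves}, arXiv:1910.02357.

\bibitem[DPS]{DPS} R. Donagi, T. Pantev, C. Simpson, \emph{Twistor Hecke eigensheaves in genus 2}, arXiv:2403.17045.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[FK]{FK} J. F{\ae}rgeman, M. Kj{\ae}rsgaard, \emph{Local constancy of the Betti automorphic category over the moduli of curves}, arXiv:2610.12384.

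\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

\bibitem[FvdK]{FvdK} V. Franjou, W. van der Kallen, \emph{Power reductivity over an arbitrary base}, Doc. Math., Extra Volume Suslin (2010).

\bibitem[Gi]{Gi} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001).

\bibitem[HH]{HH} T. Hausel, N. Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. 228 (2022).

\bibitem[HZ]{HZ} A. Fernandez Herrero, S. Zhang, \emph{Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.

\bibitem[Hu]{Hu} T. Hu, \emph{Simpson's closedness conjecture in arbitrary rank}, arXiv:2610.03542.

\bibitem[Je]{Je} Z. Jelonek, \emph{The set of points at which a polynomial map is not proper}, Ann. Polon. Math. 58 (1993).

\bibitem[LP]{LP} Y. Laszlo, C. Pauly, \emph{On the Hitchin morphism in positive characteristic}, Int. Math. Res. Not. (2001).

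\bibitem[La]{La} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).

\bibitem[PalP]{PalP} S. Pal, C. Pauly, \emph{The wobbly divisors of the moduli space of rank-2 vector bundles}, arXiv:1803.11315.

\bibitem[PPN]{PPN} C. Pauly, A. Pe\'on-Nieto, \emph{Very stable bundles and properness of the Hitchin map}, Geom. Dedicata 198 (2019).

\bibitem[PN]{PN} A. Pe\'on-Nieto, \emph{Equality of the wobbly and shaky loci}, arXiv:2007.13447.

\bibitem[PN2]{PN2} A. Pe\'on-Nieto, \emph{Wobbly moduli of chains, equivariant multiplicities and $\mathrm{U}(n_0,n_1)$-Higgs bundles}, preprint (2023).

\bibitem[PhP]{PhP} T. T. Pham, C. Pauly, \emph{Nonabelian Hodge theory in positive characteristic for rank-2 vector bundles over curves}, arXiv:2611.15312.

\bibitem[Se]{Se} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).

\bibitem[Si1]{Si1} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).

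\bibitem[Si2]{Si2} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, arXiv:alg-geom/9604005.

\bibitem[Si3]{Si3} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, arXiv:0812.3472.

\bibitem[SWW]{SWW} X. Su, B. Wang, X. Wen, \emph{Parabolic Hitchin maps and their generic fibers}, Math. Z. 301 (2022).

\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).

\bibitem[Yo]{Yo} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. 33 (1993).

\bibitem[Ze]{Ze} H. Zelaci, \emph{On very stability of principal $G$-bundles}, Geom. Dedicata 204 (2020).

\end{thebibliography}

\end{document}
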